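\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\S}{\mathcal{S}}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Lat}{Lat}

\begin{document}

\title[Reflexivity of the triple semigroup algebra]{A short proof of the reflexivity of the triple semigroup algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kastis and Power proved that the translation, multiplication and dilation semigroups on $L^2(\bR)$ generate a reflexive operator algebra whose invariant subspaces form a binest. A short proof of this theorem is given, in which the only function theory needed is that a nonzero function and its Fourier transform cannot both vanish on half-lines. Reflexivity comes from a cycle of four norm inequalities for orthogonal projections. The invariant subspaces are found from the rank one operators in the algebra, without the classification of the invariant subspaces of the parabolic algebra.
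\end{abstract}

\maketitle

\section{Introduction}

For real $\lambda,\mu,t$ consider the multiplication, translation and dilation unitaries
\[
M_\lambda f(x)=e^{i\lambda x}f(x),\quad D_\mu f(x)=f(x-\mu),\quad V_tf(x)=e^{t/2}f(e^tx)
\]
on $L^2(\bR)$. The \emph{parabolic algebra} $\A_p$ is the weak operator topology closed algebra generated by the $M_\lambda$ and $D_\mu$ with $\lambda,\mu\geq0$. Adding the generators $V_t$, $t\geq0$, gives the \emph{triple semigroup algebra} $\A_{ph}$. Let $P$ and $Q$ be the orthogonal projections onto $L^2(\bR_+)$ and onto the Hardy space $H^2(\bR)$ of the upper half plane, and put
\[
\I=P\,B(L^2(\bR))\,(I-Q).
\]
The main theorem of Kastis and Power \cite[Lemma 5.1 and Theorem 5.7]{kas-pow} states that
\[
\A_{ph}=\Alg\L=\overline{\A_p+\I}^{\,WOT}\qquad\text{and}\qquad \Lat\A_{ph}=\L,
\]
where $\L$ is the binest
\[
\L=\{0\}\cup\{L^2(-\alpha,\infty):\alpha\geq0\}\cup\{e^{i\beta x}H^2(\bR):\beta\geq0\}\cup\{L^2(\bR)\}.
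\]
As usual, $\Lat$ denotes the lattice of closed invariant subspaces, and $\Alg\L$ consists of the operators leaving every member of $\L$ invariant. In particular $\A_{ph}$ is reflexive. Our purpose is to give a short, self-contained proof of all these assertions.

The reflexivity of $\A_p$ is due to Katavolos and Power \cite{kat-pow}, and that of the algebra generated by the multiplication and dilation semigroups to Levene and Power \cite{lev-pow}. Later work on $\A_p$ and on a norm closed version of $\A_{ph}$ can be found in \cite{kas-pow-2} and \cite{kas}. We know of no proof of the theorem above other than the original one, which has two substantial ingredients.

The first is the description of $\Lat\A_p$ in \cite{kat-pow}, from which the dilation invariant subspaces are then selected. That description depends on Beurling's theorem, the factorisation of inner functions and the solution of a cocycle equation. We use none of these. Instead we prove the inclusion $\I\subseteq\A_{ph}$ first. It forces an invariant subspace either to contain $L^2(\bR_+)$ or to lie in $H^2(\bR)$, and one application of the F. and M. Riesz theorem settles both cases.

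The second is a two-variable Paley--Wiener theorem \cite[Lemma 5.3]{kas-pow}, which determines the Hilbert--Schmidt operators in $\Alg\L$. It is proved by cutting a kernel and its Fourier transform along rotated half planes and tracking the supports, norms and analytic slices of the pieces. We retain the plan of showing, by a comparison of norms, that a certain orthogonal complement is zero. The simplification is that, in suitable coordinates, each of the four conditions defining this complement says that one vector is an orthogonal projection of another, and the four conditions form a cycle. The vectors must therefore coincide, and no plane geometry is needed. See Lemma \ref{l:cycle}.

The remaining ideas are taken from earlier work. The coordinates just mentioned and the Hilbert--Schmidt approximate identity come from Levene's proof \cite{lev} of the reflexivity of $\A_p$, as presented in \cite[Section 2]{kas-pow}. Obtaining rank one operators as limits of dilations is the idea of \cite[Lemma 5.2]{kas-pow}. The norm argument for a cycle of projections is familiar from the method of alternating projections; see Halperin \cite{hal}. Everything we need from these sources is proved below.

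\section{Preliminaries}

Write $E^\perp=I-E$ for a projection $E$, and let
\[
Ff(\xi)=\hat f(\xi)=\frac1{\sqrt{2\pi}}\int_\bR f(x)e^{-ix\xi}\,dx .
\]
Then $FM_\lambda F^*=D_\lambda$, $FD_\mu F^*=M_{-\mu}$ and $F(e^{i\beta x}H^2(\bR))=L^2(\beta,\infty)$. In particular $Q=F^*PF$, and complex conjugation maps $H^2(\bR)$ onto its orthogonal complement. The generators $M_\lambda,D_\mu,V_t$ carry $L^2(-\alpha,\infty)$ to the spaces of the same form with parameters $\alpha$, $\alpha-\mu$, $e^{-t}\alpha$, and they carry $e^{i\beta x}H^2(\bR)$ to those with parameters $\beta+\lambda$, $\beta$, $e^t\beta$. Hence
\begin{equation}\label{e:easy}
\A_{ph}\subseteq\Alg\L .
\end{equation}

We use the following classical fact.
\begin{quote}
(R) \emph{Let $w$ belong to $L^1(\bR)$ or to $L^2(\bR)$. If each of $w$ and $\hat w$ vanishes almost everywhere on some half-line, then $w=0$.}
\end{quote}
Indeed, after multiplication by an exponential, and conjugation if necessary, $w$ lies in $H^1(\bR)$ or $H^2(\bR)$. By the F. and M. Riesz theorem a nonzero function in these spaces is nonzero almost everywhere \cite[Chapters 2 and 11]{dur}. One consequence is that
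\begin{equation}\label{e:inj}
P-Q\ \text{ is injective.}
\end{equation}
For if $Pf=Qf$ then this function is zero by (R). So $f$ and $\hat f$ vanish on $\bR_+$, and $f=0$ by (R) again.

On $L^2(\bR^2)=L^2(\bR)\otimes L^2(\bR)$ put $\hat u=(F\otimes F)u$ and
\[
P_1=P\otimes I,\quad Q_1=Q\otimes I,\quad P_2=I\otimes P,\quad Q_2=I\otimes Q .
\]
Projections with different subscripts commute. Let $T_u$ be the integral operator with kernel $u(x,x-y)$, so that $T_{h\otimes\phi}f=h\cdot(\phi*f)$. The map $u\mapsto T_u$ is a unitary from $L^2(\bR^2)$ onto the Hilbert--Schmidt class $\C_2$, and $\|T_u\|\leq\|u\|$.

\begin{lemma}\label{l:kernel}
For $u\in L^2(\bR^2)$ the operator $FT_uF^*$ has kernel $\hat u(\xi-\eta,\eta)$. Also $T_{P_1u}=PT_u$ and $T_{Q_2u}=T_uQ$.
\end{lemma}

\begin{proof}
For $u=h\otimes\phi$, with $h,\phi$ Schwartz functions, the first assertion is the identity $F(h\cdot(\phi*f))=\hat h*(\hat\phi\hat f)$. The general case follows by linearity and continuity. Replacing $u$ by $Q_2u$ multiplies this kernel by the indicator function of $\{\eta>0\}$, so $T_{Q_2u}=T_uF^*PF=T_uQ$. The identity $T_{P_1u}=PT_u$ is immediate.
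\end{proof}

Let $\S$ be the space of step functions with bounded support in $[0,\infty)$. For $a,\phi\in\S$ the operators
\[
M(a)=\int a(\lambda)M_\lambda\,d\lambda,\qquad D(\phi)=\int\phi(\mu)D_\mu\,d\mu
\]
are strong limits of Riemann sums and so belong to $\A_p$. The second is convolution with $\phi$, and the first is multiplication by $h_a=\sqrt{2\pi}\,F^*a$. Note that $\S$ is dense in $L^2(\bR_+)$ and that the functions $h_a$ are dense in $H^2(\bR)$.

\begin{lemma}\label{l:Ap}
If $u\in H^2(\bR)\otimes L^2(\bR_+)$ then $T_u\in\A_p$. Moreover, there are contractions $E_n\in\A_p\cap\C_2$ converging strongly to $I$.
\end{lemma}

\begin{proof}
We have $T_{h_a\otimes\phi}=M(a)D(\phi)\in\A_p$, and the functions $h_a\otimes\phi$ span a dense subspace of $H^2(\bR)\otimes L^2(\bR_+)$. For $E_n$ take $M(a)D(\phi)$ with $a=\phi=n\chi_{[0,1/n]}$.
\end{proof}

\section{Finite rank operators and invariant subspaces}

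Apart from \eqref{e:easy}, the dilations enter the proof only through the next lemma.

\begin{lemma}\label{l:ideal}
$\I\subseteq\A_{ph}$.
\end{lemma}

\begin{proof}
Let $a,\phi\in\S$ and $h=h_a$. For $t\geq0$ the operator $X_t=e^{t/2}D(\phi)V_tM(a)$ lies in $\A_{ph}$, and for $f\in L^2(\bR)$,
\[
X_tf(x)=\int_\bR\phi(x-z)\,(hf)(e^tz)\,e^t\,dz=\int_\bR\phi(x-e^{-t}y)\,h(y)f(y)\,dy .
\]
By Minkowski's inequality,
\[
\|X_tf-\langle f,\bar h\rangle\phi\|\leq\int_\bR\|D_{e^{-t}y}\phi-\phi\|\,|h(y)f(y)|\,dy .
\]
Since $hf$ is integrable, this tends to $0$ as $t\to\infty$ by dominated convergence. So $\A_{ph}$ contains the operator $f\mapsto\langle f,\bar h\rangle\phi$. Here $\phi$ and $\bar h$ run through dense subspaces of the ranges of $P$ and $Q^\perp$, and so these operators span a weakly dense subspace of $\I$.
\end{proof}

\begin{prop}\label{p:lat}
$\Lat\A_{ph}=\L$.
\end{prop}

\begin{proof}
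By \eqref{e:easy} we need only show that each $K\in\Lat\A_{ph}$ belongs to $\L$. If some $f\in K$ has $Q^\perp f\neq0$, then $K\supseteq\I f=L^2(\bR_+)$ by Lemma \ref{l:ideal}. So there are two cases.
\begin{enumerate}
\item[(a)] $K\supseteq L^2(\bR_+)$. Put $N=K$ and $\epsilon=1$.
\item[(b)] $K\subseteq H^2(\bR)$. Put $N=FK\subseteq L^2(\bR_+)$ and $\epsilon=-1$.
\end{enumerate}
In both cases $N$ is invariant for $M_{\epsilon\lambda}$ and $D_\mu$ whenever $\lambda,\mu\geq0$.

Let $f\in N$, $g\in N^\perp$ and $\mu\geq0$. The integrable function $w_\mu=(D_\mu f)\bar g$ satisfies
\[
\int_\bR w_\mu(x)e^{i\epsilon\lambda x}\,dx=\langle M_{\epsilon\lambda}D_\mu f,g\rangle=0\qquad(\lambda\geq0).
\]
Also $w_\mu$ vanishes on $\bR_+$ in case (a), because $g$ does, and on $\bR_-$ in case (b), because $D_\mu f$ does. Thus $w_\mu=0$ by (R), and so
\[
\iint_{y<x}|f(y)|\,|g(x)|\,dy\,dx=\int_0^\infty\|w_\mu\|_1\,d\mu=0 .
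\]
Consequently, for any real $c$, if some $f\in N$ fails to vanish on $(-\infty,c)$ then every $g\in N^\perp$ vanishes on $(c,\infty)$. That is, either $N\subseteq L^2(c,\infty)$ or $N\supseteq L^2(c,\infty)$.

Let $b\in[-\infty,\infty]$ be the supremum of those $c$ for which the first alternative holds. Then $L^2(c,\infty)\subseteq N\subseteq L^2(b,\infty)$ for all $c>b$, and so $N=L^2(b,\infty)$, this being $\{0\}$ if $b=\infty$. In case (a) we have $b\leq0$ and $K=N\in\L$. In case (b) we have $b\geq0$ and $K=F^*N\in\L$.
\end{proof}

\section{Reflexivity}

Each of the two nests in $\L$ imposes one equation on a Hilbert--Schmidt operator. Let
\[
\K=\{u\in L^2(\bR^2):\ P_1^\perp P_2^\perp u=0,\ \ Q_1^\perp Q_2u=0\}.
\]

\begin{lemma}\label{l:support}
If $T_u\in\Alg\L$ then $u\in\K$.
\end{lemma}

\begin{proof}
If a Hilbert--Schmidt operator leaves $L^2(c,\infty)$ invariant then its kernel vanishes almost everywhere on $(-\infty,c)\times(c,\infty)$. Applied to $T_u$, for all rational $c\leq0$, this shows that $u(x,x-y)=0$ almost everywhere on $\{x<0,\ x<y\}$. So $u$ vanishes on $\bR_-\times\bR_-$, which is the first equation. Applied to $FT_uF^*$, for all rational $c\geq0$, it shows by Lemma \ref{l:kernel} that $\hat u(\xi-\eta,\eta)=0$ almost everywhere on $\{\eta>0,\ \xi<\eta\}$. So $\hat u$ vanishes on $\bR_-\times\bR_+$, which is the second equation.
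\end{proof}

\begin{lemma}\label{l:cycle}
$\K$ is the closed linear span of the ranges of $Q_1P_2$ and $P_1Q_2^\perp$.
\end{lemma}

\begin{proof}
Both ranges lie in $\K$, since the first is annihilated by $P_2^\perp$ and $Q_1^\perp$, and the second by $P_1^\perp$ and $Q_2$. Suppose that $u\in\K$ is orthogonal to both. Then $u$ is annihilated by $P_1Q_2^\perp$, $Q_2Q_1^\perp$, $Q_1P_2$ and $P_2^\perp P_1^\perp$, which is to say that
\begin{align*}
P_1u&=P_1(Q_2u), & Q_2u&=Q_2(Q_1u),\\
Q_1u&=Q_1(P_2^\perp u), & P_2^\perp u&=P_2^\perp(P_1u).
\end{align*}
Therefore
\[
\|P_1u\|\leq\|Q_2u\|\leq\|Q_1u\|\leq\|P_2^\perp u\|\leq\|P_1u\|,
\]
and equality holds throughout. An orthogonal projection fixes any vector whose norm it preserves, so $P_1u=Q_2u=Q_1u$. Thus $((P-Q)\otimes I)u=0$, and $u=0$ by \eqref{e:inj}.
\end{proof}

\begin{thm}[Kastis and Power]\label{t:main}
The algebra $\A_{ph}$ is reflexive, its invariant subspace lattice is $\L$, and
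\[
\A_{ph}=\Alg\L=\overline{\A_p+\I}^{\,WOT}.
\]
\end{thm}

\begin{proof}
If $u$ is in the range of $Q_1P_2$ then $T_u\in\A_p$ by Lemma \ref{l:Ap}. If $u$ is in the range of $P_1Q_2^\perp$ then $T_u=PT_uQ^\perp\in\I$ by Lemma \ref{l:kernel}. By Lemmas \ref{l:support} and \ref{l:cycle}, then, every Hilbert--Schmidt operator in $\Alg\L$ lies in the norm closure of $\A_p+\I$. An arbitrary $T\in\Alg\L$ is the strong limit of the operators $E_nT$, which are Hilbert--Schmidt and belong to $\Alg\L$. Together with Lemma \ref{l:ideal} and \eqref{e:easy}, this gives
\[
\Alg\L\subseteq\overline{\A_p+\I}^{\,WOT}\subseteq\A_{ph}\subseteq\Alg\L .
\]
Finally $\Lat\A_{ph}=\L$ by Proposition \ref{p:lat}, and so $\A_{ph}=\Alg\Lat\A_{ph}$.
\end{proof}

We close by noting how two related results of \cite{kas-pow}, which were not needed above, can be recovered.

\begin{rem}
By \cite[Proposition 4.1]{kas-pow}, $\I$ contains every finite rank operator $T$ in $\Alg\L$, and so is the weak closure of the ideal of such operators. The argument there can be put as follows. The finite-dimensional spaces $\operatorname{ran}T\cap e^{i\beta x}H^2(\bR)$ decrease to zero, so $T$ annihilates $e^{i\beta x}H^2(\bR)$ for some $\beta\geq0$. Then $P^\perp T$ annihilates $e^{i\beta x}H^2(\bR)+L^2(\bR_+)$, which is dense by (R). Hence $T=PT$. It follows that $TH^2(\bR)\subseteq H^2(\bR)\cap L^2(\bR_+)=\{0\}$, and so $T=PTQ^\perp$.
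\end{rem}

\begin{rem}
Lemma \ref{l:cycle} yields the two-variable Paley--Wiener theorem for every cone $C\subseteq\bR^2$ with angle in $(0,\pi)$. Let $R(x,y)=(y,-x)$ and choose $A\in SL_2(\bR)$ mapping $\bR_-\times\bR_-$ onto $C$. If $u=k\circ A$ then $\hat u=\hat k\circ(A^T)^{-1}$, and $(A^T)^{-1}R=RA$. Thus $k$ vanishes on $C$ and $\hat k$ vanishes on $RC$ precisely when $k\circ A\in\K$, that is, when $k\circ A$ lies in the closed span of $H^2(\bR)\otimes L^2(\bR_+)$ and $L^2(\bR_+)\otimes H^2(\bR)^\perp$. Complex conjugation gives the statement for the opposite quarter turn.
\end{rem}

\end{document}
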